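# Coupling Spectra for Sharp Entanglement Area Laws of Long-Range Quadratic Hamiltonians

Claude

*Autonomous unpublished manuscript*

## Abstract

In quantum lattice systems with a spectral gap, the ground state entanglement of a region is expected to scale with its boundary. When couplings decay as a power $r^{-\alpha}$ of the distance, this area law requires $\alpha$ to be large, and the critical exponent has not been determined in general dimension even for free particles. We determine it for all gapped quadratic fermion Hamiltonians and harmonic oscillator systems. We prove that the largest Rényi entropy across an arbitrary cut is, up to a constant factor, an explicit sum over the singular values of the coupling divided by the gap. Consequently, the von Neumann area law holds for all such systems and all regions of $\mathbb Z^d$ if and only if $\alpha>(d+1)/2$. For Rényi index $\gamma<1$ the condition is $\alpha>d/2+1/(2\gamma)$. We also obtain the exact order of the violation below the threshold and the optimal dependence on the gap above it. Translation invariance does not lower the fermionic von Neumann threshold, whereas smoothness of the couplings removes the threshold for macroscopic cubes when $d\ge2$.

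## 1. Introduction

Couplings that decay as a power of the distance are now routinely realized with trapped ions, polar molecules and Rydberg atoms (Defenu et al., 2023). A basic measure of the complexity of the resulting ground states is the entanglement entropy between a region $A$ and its complement. A state obeys an area law if this entropy is bounded by a multiple of the size of the boundary of $A$. Area laws underlie tensor network simulation and the classification of gapped phases (Eisert et al., 2010).

For short-range couplings, a spectral gap implies the area law in one dimension (Hastings, 2007), and a proof in two dimensions was recently given by OpenAI (2026). In general dimension, the best understood models are those with quadratic Hamiltonians. These include harmonic lattices (Audenaert et al., 2002; Plenio et al., 2005; Cramer et al., 2006) and free fermions (see Pastur & Shamis, 2026). For number-conserving fermions, Cheng et al. (2026) bound the entropy by the number of hopping channels across the cut times a factor logarithmic in the gap. With long-range couplings the number of channels can be proportional to the volume, so counting them gives no information.

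There is a substantial literature on couplings bounded by $r^{-\alpha}$. Gong et al. (2017) proved an area law for $\alpha>2d+2$, provided a gapped path connects the system to one that already obeys it. Kuwahara & Saito (2020) proved an area law from the gap alone in one dimension, for $\alpha>2$ in general and $\alpha>3/2$ for long-range fermionic hopping. Both results allow interactions. Violations are known in solvable chains (Vodola et al., 2014). Kim & Kuwahara (2026) analyze a pairing model that separates into independent pairs of modes, and bound its entropy with a factor logarithmic in the system size. For mixed states, the exponent $(d+1)/2$ governs the thermal mutual information under a clustering assumption (Kim et al., 2025), and Matsuda & Gong (2025) give optimal clustering conditions for the negativity of free fermions.

Two questions about ground states remain. First, Chakraborty & Angelinos (2023) ask, on the basis of numerical studies of free fermion chains, whether a common critical exponent governs the onset of the area law. To our knowledge no necessary and sufficient exponent is known for gapped systems in general dimension. Second, the usual route to an area law passes through entrywise decay of correlations. This decay is inherited from the Hamiltonian when $\alpha>d$ (Jaffard, 1990; Gong et al., 2023), and it is unclear what controls entanglement when the couplings are not summable.

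In this paper, we answer both questions for gapped quadratic Hamiltonians. The controlling quantity is the list of singular values of the block of couplings that crosses the cut. We identify the maximal entanglement compatible with this list up to a constant factor, and in several cases exactly. No assumption is made on the couplings within either side. For power-law couplings this gives matching upper and lower bounds, jointly in the size of the region and the gap, for every dimension and Rényi index. The von Neumann threshold $(d+1)/2$ lies strictly inside the nonsummable regime whenever $d\ge2$.

## 2. Quadratic Hamiltonians

### 2.1. Fermions

Let a finite set of modes be divided into two parts $A$ and $B$, and let $\rho_A$ be the reduced ground state on $A$. Its Rényi entropy of index $\gamma\in(0,\infty]$ is $S_\gamma=(1-\gamma)^{-1}\log\operatorname{tr}\rho_A^\gamma$. The cases $\gamma=1,\infty$ are defined by limits, so $S_1$ is the von Neumann entropy.

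A quadratic fermion Hamiltonian has the form

$$H=\tfrac12\Psi^*h\Psi,\qquad \Psi=(a_1,\ldots,a_n,a_1^*,\ldots,a_n^*)^{\mathrm T},\qquad h=\begin{pmatrix}K&\Theta\\-\bar\Theta&-\bar K\end{pmatrix},$$

where the hopping matrix $K$ is Hermitian and the pairing matrix $\Theta$ is antisymmetric. It has a unique ground state with gap at least $\Delta>0$ exactly when $h$ has no eigenvalue in $(-\Delta,\Delta)$.

Let $P$ be the projection onto the negative spectral subspace of $h$, and let $\Pi$ be the projection onto the coordinates belonging to $A$. If $\nu_j$ are the eigenvalues of $\Pi P\Pi$, then (Peschel, 2003)

$$S_\gamma=\tfrac12\sum_js_\gamma(\nu_j),\tag{1}$$

where $s_\gamma(\nu)$ is the Rényi entropy of the distribution $(\nu,1-\nu)$. In the number-conserving case $\Theta=0$, one may replace $h$ by $K$ and omit the factor $1/2$.

### 2.2. Harmonic Oscillators

An oscillator system has Hamiltonian $H=(p^{\mathrm T}p+x^{\mathrm T}Vx)/2$, where $V$ is real and positive definite. Its gap is at least $\Delta$ exactly when $V\ge\Delta^2I$. Write the eigenvalues of $(V^{-1/2})_{AA}(V^{1/2})_{AA}$ as $\cosh^2(2r_j)$ with $r_1\ge r_2\ge\cdots\ge0$. Then (Audenaert et al., 2002; Botero & Reznik, 2003)

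$$S_\gamma=\sum_jb_\gamma(r_j),\tag{2}$$

where $b_\gamma(r)$ is the Rényi entropy of the geometric distribution with ratio $\tanh^2r$. In particular $b_{1/2}(r)=2r$, and $S_{1/2}$ is the logarithmic negativity.

### 2.3. The Coupling Spectrum

To treat both statistics together, set $(M,\Delta_*)=(h,\Delta)$ for fermions and $(M,\Delta_*)=(V,\Delta^2)$ for oscillators. Throughout, the gap is at least $\Delta$. The coupling across the cut is $T=\Pi M(I-\Pi)$. We define the *coupling spectrum* by

$$g_j=\sigma_j(T)/\Delta_*,$$

where $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values, padded with zeros.

## 3. Theoretical Properties

### 3.1. Entanglement Across an Arbitrary Cut

Define $\phi_\gamma(u)=1$ for $u\ge1$, and for $0\le u\le1$ let

$$\phi_\gamma(u)=\begin{cases}u^\gamma,&\gamma<1,\\ u\log(e/u),&\gamma=1,\\ u,&\gamma>1.\end{cases}$$

Let $F_\gamma(u)=\phi_\gamma(u)+\log(1+u)$. Both functions are concave and nondecreasing, and vanish at zero.

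**Theorem 1.** *For every $\gamma\in(0,\infty]$ there are constants $0<c_\gamma<C_\gamma<\infty$, depending only on $\gamma$, such that every gapped fermion or oscillator system satisfies*

$$S_\gamma\le C_\gamma\sum_jF_\gamma(g_j^2).\tag{3}$$

*Conversely, every finite list of positive numbers $g_j$ is the nonzero coupling spectrum of an oscillator system, and of the hopping matrix of a number-conserving fermion system, for which $S_\gamma\ge c_\gamma\sum_jF_\gamma(g_j^2)$.*

In two important cases the extremal problem has an exact solution. Let $\mathcal E(g)=s_1[\{1+(1-g^2)^{1/2}\}/2]$ for $0\le g\le1$.

**Theorem 2.** *The following bounds hold.*

*(1) For oscillators and $\gamma\ge1/2$,*

$$S_\gamma\le\sum_jb_\gamma\{\tfrac18\log(1+2g_j)\}.$$

*(2) For fermions with $g_1\le1$, $S_1\le\frac12\sum_j\mathcal E(g_j)$.*

*Equality is attained in (1) for every coupling spectrum, and in (2) for every coupling spectrum of a number-conserving system with $g_1\le 1$.*

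Thus a weak channel contributes order $g_j^2\log(1/g_j)$ to the von Neumann entropy, and a strong channel contributes order $\log g_j$. Neither the number of modes nor the norm of $M$ enters. No such bound holds for general interacting systems, in which a single bounded term across the cut can support unbounded entanglement at a fixed gap (Aharonov et al., 2014).

### 3.2. Power-Law Decaying Families

Let $A\subset\mathbb Z^d$ be finite and nonempty, and let $|x|$ denote the $\ell^1$ norm. Let $|\partial A|$ be the number of nearest-neighbor edges between $A$ and $\mathbb Z^d\setminus A$. We define the thickness of $A$ as

$$\ell=\lceil|A|/|\partial A|\rceil.$$

The cube $A_L=\{1,\ldots,L\}^d$ has $|\partial A_L|=2dL^{d-1}$ and $\ell=\lceil L/(2d)\rceil$.

Fix the statistics and an integer $m\ge1$. Consider systems on any finite set $\Lambda\supset A$, with at most $m$ modes per site and $B=\Lambda\setminus A$. Write $M_{xy}$ for the block of $M$ between sites $x$ and $y$. For $\alpha\ge0$ and $\lambda>0$, define

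$$\mathscr H_{\alpha,\lambda}(A)=\left\{H:\ \|M_{xy}\|\le\lambda\Delta_*|x-y|^{-\alpha}\ \text{ for all }x\in A,\ y\in B\right\}.\tag{4}$$

The parameter $\lambda$ is the coupling strength in units of the gap. Our objective is to determine the worst-case entropy

$$\mathcal S_\gamma(A)=\sup_{H\in\mathscr H_{\alpha,\lambda}(A)}S_\gamma.$$

### 3.3. Rate of Growth

Let $\psi_\gamma=\phi_\gamma$ for fermions and $\psi_\gamma=F_\gamma$ for oscillators. We write $a\lesssim b$ when $a\le Cb$, and $a\asymp b$ when also $b\lesssim a$. Unless stated otherwise, $C$ depends only on $\gamma,\alpha,d$ and $m$.

**Theorem 3.** *Let $\alpha>d/2$. For all $\lambda>0$ and all finite nonempty $A\subset\mathbb Z^d$,*

$$\mathcal S_\gamma(A)\lesssim|\partial A|\sum_{k=1}^{\ell}\psi_\gamma(\lambda^2k^{d-2\alpha}).\tag{5}$$

*For every cube $A_L$ and every $\lambda>0$, the reverse inequality also holds. It is attained by systems that satisfy the bound in (4) for all pairs $x\ne y$ and have $\|M\|\le(1+2\lambda)\Delta_*$.*

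The bound involves three quantities. It is linear in $|\partial A|$, with no regularity condition on the boundary. The thickness $\ell$ counts the layers of $A$, and the $k$th layer behaves like $|\partial A|$ channels of strength $\lambda k^{d/2-\alpha}$. Finally, $\lambda$ determines the depth $\lambda^{2/(2\alpha-d)}$ to which these channels are strong. The area law holds exactly when the contributions of the layers are summable.

**Corollary 1.** *Let $\alpha_\gamma=d/2+1/\{2\min(\gamma,1)\}$. The following hold for both statistics.*

*(1) For fixed $\lambda>0$, $\sup_A\mathcal S_\gamma(A)/|\partial A|<\infty$ if and only if $\alpha>\alpha_\gamma$.*

*(2) For $L\ge2$, with constants that also depend on $\lambda$,*

$$\mathcal S_1(A_L)\asymp\begin{cases}L^{d-1},&\alpha>(d+1)/2,\\ L^{d-1}\log^2L,&\alpha=(d+1)/2,\\ L^{2d-2\alpha}\log L,&d/2<\alpha<(d+1)/2.\end{cases}$$

*(3) For $\alpha>\alpha_\gamma$ and $\lambda\ge1$, $\sup_A\mathcal S_\gamma(A)/|\partial A|\asymp\lambda^{2/(2\alpha-d)}$.*

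For example, in three dimensions every gapped quadratic system with couplings bounded by $r^{-3}$ obeys the area law, whatever their signs. The logarithmic negativity has threshold $d/2+1$. For $(d+1)/2<\alpha\le d/2+1$ it can therefore violate the area law while the von Neumann entropy obeys it.

## 4. Structured Couplings

### 4.1. Translation-Invariant Couplings

The extremal systems in Theorem 3 are adapted to the region. One might hope for a lower threshold when a single translation-invariant Hamiltonian must serve for all regions. The next result rules this out.

**Theorem 4.** *Let $d/2<\alpha\le(d+1)/2$. There is a bounded translation-invariant hopping matrix $K$ on $\mathbb Z^d$, with two modes per site and $\|K_{xy}\|\le|x-y|^{-\alpha}$ for $x\ne y$, whose restriction to every finite set has gap at least one. In the thermodynamic limit and for large $L$, the von Neumann entropy of $A_L$ has the order given in Corollary 1(2).*

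### 4.2. Smooth Couplings

The couplings in Theorem 4 have irregular signs. A pure power law has much larger leading singular values, but only a few of them at each distance scale. Since strong channels enter (3) only logarithmically, this leads to a different conclusion.

**Theorem 5.** *Let $d\ge2$ and $A=A_L$, and let $\Lambda$ have diameter at most $\kappa L$. Suppose that $M_{xy}=\Delta_*\mathcal K(x,y)$ for $x\in A$ and $y\in B$, where $\mathcal K$ is smooth in $x\in\mathbb R^d\setminus\{y\}$ and*

$$\|\partial_x^\mu\mathcal K(x,y)\|\le c_\mu|x-y|^{-|\mu|}\qquad(|x-y|\ge1)$$

*for every multi-index $\mu$. Then $S_\gamma\le CL^{d-1}$ for every $\gamma>0$, where $C$ depends only on $\gamma,d,m,\kappa$ and the $c_\mu$.*

This covers couplings proportional to $\|x-y\|_2^{-\alpha}$ for every $\alpha\ge0$, with arbitrary on-site terms and no normalization by the system size, as long as the system is gapped. Studies of pure power laws in $d\ge2$ therefore cannot detect the threshold of Corollary 1 on such regions.

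## 5. Discussion

We have shown that the coupling spectrum determines the maximal ground state entanglement of gapped quadratic Hamiltonians. This gives the critical decay exponent for the area law in every dimension and for every Rényi index.

Several questions remain. First, our upper bounds do not cover interacting systems. The lower bounds show that no general theorem including quadratic models can go below $(d+1)/2$, but the interacting threshold may be larger.

Second, for fermions with strong channels we have identified the maximal entropy only up to a constant factor. Critical hopping chains suggest that the optimal contribution of a strong hopping channel is $(1/6)\log g$ to leading order. We have not proved this.

Third, Matsuda & Gong (2025) locate the critical exponent for the rate of change of fermionic negativity between $d/2+1$ and $d+1$. The proof of Theorem 3 shows that the trace norm of $T$ obeys an area law for $\alpha>d/2+1$, which suggests that the lower value is correct.

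## Supplementary Material

Section S1 contains four auxiliary lemmas. Section S2 proves the results of Section 3, and Section S3 proves those of Section 4. Section S4 compares our approach with arguments based on decay of correlations.

We drop the subscript from $\phi_\gamma$, $F_\gamma$ and $\psi_\gamma$, and write $\beta=2\alpha-d$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_{\mathrm F}$. For an operator $Y$ of finite rank, let

$$\mathcal N(Y)=\sum_j\phi\{\sigma_j(Y)^2\}.$$

Concavity gives $\phi(cu)\le c\phi(u)$ and $F(cu)\le cF(u)$ for $c\ge1$. Directly from the definition,

$$\phi(\theta u)\le2\theta^{\min(\gamma,1/2)}\phi(u)\qquad(0\le\theta\le1,\ 0\le u\le1).\tag{S1}$$

Since $[M,\Pi]=T^*-T$, the nonzero singular values of $[M,\Pi]/\Delta_*$ are the nonzero $g_j$, each repeated twice.

## S1. Auxiliary Lemmas for Main Theorems

### S1.1. Concave Functions of Singular Values

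We use three classical facts, all of which can be found in Bhatia (1997).

- *Rotfel'd's inequality.* If $f$ is concave and nondecreasing with $f(0)=0$, then $Y\mapsto\sum_jf\{\sigma_j(Y)\}$ is subadditive.
- *Weyl's inequality.* The product of the $k$ largest moduli of the eigenvalues of a matrix is at most the product of its $k$ largest singular values.
- *Weak majorization.* For nonincreasing nonnegative lists of equal length, write $u\prec_wv$ if every initial partial sum of $u$ is at most that of $v$. Then $\sum_jf(u_j)\le\sum_jf(v_j)$ for every convex nondecreasing $f$.

**Lemma S1.** *The functional $\mathcal N$ has the following properties.*

*(1) $\mathcal N(UYU')\le\max(1,\|U\|^2\|U'\|^2)\,\mathcal N(Y)$.*

*(2) If the $Y_i$, or their adjoints, have mutually orthogonal ranges, then $\mathcal N(\sum_iY_i)\le\sum_i\mathcal N(Y_i)$.*

*(3) If $\theta_i>0$ and $\sum_i\theta_i\le1$, then $\mathcal N(\sum_iY_i)\le\sum_i\mathcal N(\theta_i^{-1/2}Y_i)$. In particular, $\mathcal N(Y+Z)\le2\mathcal N(Y)+2\mathcal N(Z)$.*

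*Proof.* Part (1) follows from $\sigma_j(UYU')\le\|U\|\|U'\|\sigma_j(Y)$. Let $Y=\sum_iY_i$. For orthogonal ranges, $Y^*Y=\sum_iY_i^*Y_i$. In (3), the Cauchy–Schwarz inequality gives $Y^*Y\le\sum_i\theta_i^{-1}Y_i^*Y_i$. In both cases we apply monotonicity of eigenvalues and Rotfel'd's inequality with $f=\phi$. The statement for adjoints follows from $\mathcal N(Y^*)=\mathcal N(Y)$. Convergent series of matrices are covered by continuity. ∎

### S1.2. Bounds Regarding Sylvester Equations

Solutions of Sylvester equations with a right-hand side of low rank have rapidly decaying singular values (Beckermann & Townsend, 2017). Townsend & Wilber (2018) treat general right-hand sides by splitting their singular value decomposition. We apply these two ideas separately on each dyadic energy scale. An a priori bound on the solution then limits the cost of a strong channel to a constant per scale.

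**Lemma S2.** *Let $D\ge I$ and $E\ge I$ be Hermitian matrices. Let $X$ be a sum of at most two matrices of the form $D^sYE^{-s}$ with $|s|\le1/2$ and $\|Y\|\le1$. If $G=DX+XE$, then*

$$\mathcal N(X)\lesssim\sum_jF\{\sigma_j(G)^2\},$$

*with a constant depending only on $\gamma$.*

*Proof.* **Part 1.** We first replace the assumptions on $D$ and $E$ by $I\le D\le2I$ and $0<E\le2I$, and show that

$$\mathcal N(X)\lesssim\mathcal N(G).\tag{S2}$$

Set $X'=D^{-1}XE$ and $G'=D^{-1}GE$. Then

$$X=D^{-1}G-X',\qquad DX'+X'E=G',\qquad \mathcal N(G')\le4\mathcal N(G).$$

Each term $D^{s-1}YE^{1-s}$ of $X'$ has norm at most $2^{3/2}$, so $\|X'\|\le6$. By Lemma S1 it suffices to show that $\mathcal N(X')\lesssim\mathcal N(G')$.

Let $D_0=(I+D)^{-1}$ and $E_0=I-E$, so that $\|D_0\|\le1/2$ and $\|E_0\|\le1$. The equation for $X'$ reads $X'=D_0G'+D_0X'E_0$. Hence $X'=\mathcal L(G')$, where

$$\mathcal L(Z)=\sum_{i\ge0}D_0^{i+1}ZE_0^i,\qquad\|\mathcal L(Z)\|\le\|Z\|.$$

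Split the singular value decomposition as $G'=G_1+G_2$, where $G_1$ contains the $r$ singular values larger than one. Then $\|G_2\|\le1$ and $\mathcal N(G')=r+\mathcal N(G_2)$. Put $X_1=\mathcal L(G_1)$ and $X_2=\mathcal L(G_2)$.

Lemma S1(3) with $\theta_i=2^{-i-1}$, followed by Lemma S1(1) and (S1), gives

$$\mathcal N(X_2)\le\sum_{i\ge0}\mathcal N(2^{-(i+1)/2}G_2)\lesssim\mathcal N(G_2).$$

For the other term, $\|X_1\|\le\|X'\|+\|X_2\|\le7$, however large $G_1$ is. For every integer $q\ge0$,

$$X_1=\sum_{i<q}D_0^{i+1}G_1E_0^i+D_0^qX_1E_0^q.$$

The sum has rank at most $qr$, so $\sigma_{qr+1}(X_1)\le7\cdot2^{-q}$. Therefore

$$\mathcal N(X_1)\le r\sum_{q\ge0}\phi(49\cdot4^{-q})\lesssim r.$$

Adding the two bounds proves (S2).

**Part 2.** Under the assumptions of the lemma, let $I_k$ and $I'_k$ be the spectral projections of $D$ and $E$ for $[2^k,2^{k+1})$, $k\ge0$. With the obvious notation for their partial sums,

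$$X=\sum_kI_kXI'_{\le k}+\sum_kI_{<k}XI'_k.$$

Regard $I_kXI'_{\le k}$ as a map between the ranges of the two projections. It satisfies the hypotheses of Part 1 for the restrictions of $2^{-k}D$ and $2^{-k}E$, with right-hand side $2^{-k}I_kGI'_{\le k}$. Thus $\mathcal N(I_kXI'_{\le k})\lesssim\mathcal N(2^{-k}G)$. Taking adjoints exchanges $D$ and $E$ and preserves the form of $X$, so the same bound holds for $I_{<k}XI'_k$.

The terms of the first sum have orthogonal ranges, as do the adjoints of the terms of the second. By Lemma S1,

$$\mathcal N(X)\lesssim\sum_j\sum_{k\ge0}\phi\{4^{-k}\sigma_j(G)^2\}.$$

It remains to check that $\sum_k\phi(4^{-k}u)\lesssim F(u)$. For $u\le1$ this follows from (S1). For $u>1$, at most $1+\log_4u$ terms have argument larger than one, and the other terms have a bounded sum by (S1). ∎

### S1.3. Bounds for Oscillator Systems

**Lemma S3.** *Let $W=V^{1/2}$ and $Z=W^{-1/2}[W,\Pi]W^{-1/2}$.*

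*(1) The nonzero singular values of $Z$ are the nonzero numbers $\sinh(2r_j)$, each repeated twice.*

*(2) $(r_j)\prec_w\{\frac18\log(1+2g_j)\}$.*

*Proof.* Let $\Xi=2\Pi-I$. Suppose that $W$ is replaced by $C^{\mathrm T}WC$, where $C$ is invertible and block diagonal with respect to $A$ and $B$. Then each of

$$(W^{-1})_{AA}W_{AA},\qquad W^{-1}[W,\Pi],\qquad W^{-1}\Xi W\Xi$$

changes by a similarity. To compute their eigenvalues we may therefore take $W_{AA}=I$, $W_{BB}=I$ and $W_{AB}$ rectangular diagonal. Then $W$ is a direct sum of an identity matrix and blocks $\left(\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right)$ with $0<\rho<1$. On such a block the three matrices have eigenvalues

$$\frac1{1-\rho^2},\qquad\pm\frac{\mathrm i\rho}{(1-\rho^2)^{1/2}},\qquad\left(\frac{1+\rho}{1-\rho}\right)^{\pm1}.$$

The first identifies $\rho=\tanh(2r_j)$. The others then equal $\pm\mathrm i\sinh(2r_j)$ and $e^{\pm4r_j}$. Since $Z$ is real antisymmetric and similar to $W^{-1}[W,\Pi]$, part (1) follows.

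Return to the original $W$. The squared singular values of $W^{-1}\Xi W\Xi$ are the eigenvalues of

$$W^{-1}\Xi V\Xi W^{-1}=I-2W^{-1}(T+T^{\mathrm T})W^{-1}.$$

The positive part of $-2(T+T^{\mathrm T})$ has eigenvalues $2\sigma_j(T)$, and $\|W^{-1}\|\le1/\Delta$. The $j$th largest eigenvalue in the last display is therefore at most $1+2g_j$. Weyl's inequality gives

$$\prod_{j\le k}e^{4r_j}\le\prod_{j\le k}(1+2g_j)^{1/2}$$

whenever $r_k>0$, and hence for all $k$. Taking logarithms proves (2). ∎

### S1.4. Singular Values under Decaying Couplings

**Lemma S4.** *There is an integer $C_1\ge2m$, depending only on $d$ and $m$, such that for $H\in\mathscr H_{\alpha,\lambda}(A)$ and every integer $R\ge1$,*

$$\sum_{j>C_1(R-1)|\partial A|}g_j^2\lesssim\lambda^2|\partial A|\sum_{r\ge R}r^{-1-\beta}\min(r,\ell).$$

*Proof.* Call two sites of $\mathbb Z^d$ opposite if exactly one of them is in $A$. Let $n(v)$ be the number of sites $z$ such that $z$ and $z+v$ are opposite. Telescoping along a lattice path gives $n(v)\le|v||\partial A|$. Also $n(v)\le2|A|$, so

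$$n(v)\le2|\partial A|\min(|v|,\ell).\tag{S3}$$

Write $T=T'+T''$, where $T'$ contains the blocks with $|x-y|\le R-1$. There are $O(r^{d-1})$ vectors of length $r$, so (4) and (S3) give

$$\|T''\|_{\mathrm F}^2\lesssim\lambda^2\Delta_*^2|\partial A|\sum_{r\ge R}r^{d-1-2\alpha}\min(r,\ell).$$

By the Eckart–Young theorem, it suffices to show that $T'$ has rank at most $C_1\rho|\partial A|$, where $\rho=R-1$. This is trivial for $\rho=0$, so let $\rho\ge1$.

Let $v_\rho$ be the number of sites in a ball of radius $\rho$. Call a site exposed if at least $v_\rho/2$ sites within distance $2\rho$ are opposite to it. By (S3), the number of exposed sites is at most

$$\frac2{v_\rho}\sum_{|v|\le2\rho}n(v)\le8\rho|\partial A|\frac{v_{2\rho}}{v_\rho},$$

and $v_{2\rho}/v_\rho$ is bounded in terms of $d$.

Suppose that $x$ and $y$ are opposite and $|x-y|\le\rho$. Every site within distance $\rho$ of $x$ is within distance $2\rho$ of both, and is opposite to one of them. Hence $x$ or $y$ is exposed. Every nonzero entry of $T'$ thus lies in a row or column of an exposed site, and the rank of $T'$ is at most $2m$ times the number of such sites. ∎

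## S2. Proof of Theorems and Corollary in Section 3

### S2.1. Proof of Theorem 1

Comparing the behavior of the functions at the endpoints of their domains shows that, with constants depending only on $\gamma$,

$$s_\gamma(\nu)\asymp\phi\{\nu(1-\nu)\},\qquad b_\gamma(r)\asymp\phi(\sinh^22r)+(r-1)_+,\qquad b_\gamma\{\tfrac18\log(1+2g)\}\asymp F(g^2).\tag{S4}$$

Indeed, $s_\gamma(\nu)\asymp\phi(\nu)$ as $\nu\to0$, $b_\gamma(r)\asymp\phi(r^2)$ as $r\to0$, and $b_\gamma(r)=2r+O(1)$ as $r\to\infty$.

**Upper bound for fermions.** Let $Q=I-P$, and regard $X=Q\Pi P$ as a map from the range of $P$ to the range of $Q$. We have $X^*X=P\Pi P-(P\Pi P)^2$, and $P\Pi P$ has the same nonzero eigenvalues as $\Pi P\Pi$. The nonzero squared singular values of $X$ are therefore the nonzero numbers $\nu_j(1-\nu_j)$. By (1) and (S4),

$$S_\gamma\asymp\mathcal N(X).\tag{S5}$$

Let $D$ be the restriction of $h/\Delta$ to the range of $Q$, and $E$ the restriction of $-h/\Delta$ to the range of $P$. The gap gives $D\ge I$ and $E\ge I$, and

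$$DX+XE=Q[h,\Pi]P/\Delta.\tag{S6}$$

Since $\|X\|\le1$, Lemma S2 applies with $s=0$. The singular values of the right-hand side are at most those of $[h,\Pi]/\Delta$, which proves (3).

**Upper bound for oscillators.** Let $D=E=W/\Delta\ge I$. The matrix $Z$ of Lemma S3 satisfies

$$Z=D^{1/2}\Pi E^{-1/2}-D^{-1/2}\Pi E^{1/2},\qquad DZ+ZE=D^{-1/2}[V,\Pi]D^{-1/2}/\Delta^2.$$

Lemmas S2 and S3(1) give $\sum_j\phi(\sinh^22r_j)\lesssim\sum_jF(g_j^2)$. Since $(r-1)_+$ is convex and nondecreasing, Lemma S3(2) gives

$$\sum_j(r_j-1)_+\le\sum_j\{\tfrac18\log(1+2g_j)-1\}_+\le\sum_j\log(1+g_j^2).$$

Now (3) follows from (2) and (S4).

**Lower bounds.** Entropies add over independent subsystems, so it suffices to treat a single number $g>0$. For oscillators take

$$V=\Delta^2\begin{pmatrix}1+g&g\\ g&1+g\end{pmatrix}.\tag{S7}$$

Its frequencies are $\Delta$ and $\Delta(1+2g)^{1/2}$, and $\Xi$ exchanges its two eigenvectors. Hence $e^{4r_1}=(1+2g)^{1/2}$ by the proof of Lemma S3, and $S_\gamma\asymp F(g^2)$ by (S4).

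For fermions, first take

$$K=\Delta\begin{pmatrix}1&g\\ g&-1\end{pmatrix}.\tag{S8}$$

Here $\nu(1-\nu)=g^2/\{4(1+g^2)\}$, so $S_\gamma\asymp\phi(g^2)$. This suffices for $g\le10$.

For $g>10$, let $n=\lfloor g\rfloor-1$ and $N=2n+1$. Take the open chain on $\{1,\ldots,2n\}$ with nearest-neighbor hopping $t=g\Delta$, and let $A=\{1,\ldots,n\}$. Its eigenvalues and eigenvectors are

$$\epsilon_k=2t\cos(\pi k/N),\qquad e_k(x)=(2/N)^{1/2}\sin(\pi kx/N)\qquad(1\le k\le2n).$$

The gap is $2t\sin\{\pi/(2N)\}\ge2t/N\ge\Delta$. We have $e_k(n+1)=(-1)^{k+1}e_k(n)$, and $e_k(n)^2\ge1/(2N)$ for $N/3\le k\le2N/3$. If $N/3\le k\le n<l\le2N/3$ and $l-k$ is odd, then (S6) gives

$$|\langle e_k,Xe_l\rangle|=\frac{2t|e_k(n)e_l(n)|}{\epsilon_k-\epsilon_l}\ge\frac1{2\pi(l-k)}.$$

For each odd $s\le N/6$ there are $s$ such pairs with $l-k=s$. Therefore $\|X\|_{\mathrm F}^2\gtrsim\log g$. Since $\phi(u)\ge u$ on $[0,1]$, (S5) yields $S_\gamma\gtrsim\log g\asymp F(g^2)$. ∎

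### S2.2. Proof of Theorem 2

**Part (1).** For $\gamma\ne1,\infty$ and $q=\tanh r=e^{-v}$,

$$b_\gamma(r)=\frac{\log(1-q^{2\gamma})-\gamma\log(1-q^2)}{\gamma-1},\qquad b_\gamma'(r)=\frac{2\gamma}{|\gamma-1|}\,\frac{\sinh(|\gamma-1|v)}{\sinh(\gamma v)}.$$

If $\gamma\ge1/2$, then $|\gamma-1|\le\gamma$. The last ratio is then nonincreasing in $v$, because $z\coth z$ is increasing. As $v$ decreases with $r$, the function $b_\gamma$ is convex and increasing. The same holds for $\gamma=1,\infty$ by taking limits. The bound follows from Lemma S3(2), and direct sums of (S7) attain it.

**Part (2).** We use the argument of the $\sin2\theta$ theorem of Davis & Kahan (1970). Let $C=[h,\Pi]/\Delta$ and $G=QCP$. By (S6),

$$X=\int_0^\infty e^{-sD}Ge^{-sE}\,ds.$$

The sum of the $k$ largest singular values is a norm, so $\{2\sigma_j(X)\}\prec_w\{\sigma_j(G)\}$. Moreover,

$$G-G^*=\tfrac12\{C-(Q-P)C(Q-P)\}.$$

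The left-hand side has the nonzero singular values of $G$, each twice, and $Q-P$ is unitary. Hence $\{\sigma_j(G)\}\prec_w(g_j)$.

By (1), $S_1=\frac12\sum_j\mathcal E\{2\sigma_j(X)\}$. The function $\mathcal E$ is convex and increasing on $[0,1]$ (Wootters, 1998), which proves the bound. Equality holds for direct sums of (S8) with the diagonal entries $\pm1$ replaced by $\pm(1-g^2)^{1/2}$. ∎

### S2.3. Proof of Theorem 3

**Upper bound.** Let $n_0=C_1|\partial A|$. The rank of $T$ is at most $2m|A|\le n_0\ell$. Let $u_k$ be the average of $g_j^2$ over $(k-1)n_0<j\le kn_0$, so that $u_k=0$ for $k>\ell$. For $R\le\ell$, Lemma S4 gives

$$\sum_{k\ge R}u_k\lesssim\lambda^2\left(\sum_{r=R}^{\ell}r^{-\beta}+\frac{\ell^{1-\beta}}\beta\right)\lesssim\lambda^2\sum_{k=R}^{2\ell}k^{-\beta}.$$

Thus there is a constant $C_2\ge1$ such that $v_k=C_2\lambda^2k^{-\beta}$ satisfies $\sum_{k=R}^{2\ell}(u_k-v_k)\le0$ for all $R\le2\ell$.

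Let $c_k$ be the right derivative of $F$ at $v_k$, and let $c_0=0$. By concavity, $0\le c_1\le c_2\le\cdots$, and

$$\sum_{k=1}^{2\ell}\{F(u_k)-F(v_k)\}\le\sum_{k=1}^{2\ell}c_k(u_k-v_k)=\sum_{R=1}^{2\ell}(c_R-c_{R-1})\sum_{k=R}^{2\ell}(u_k-v_k)\le0.$$

Theorem 1 and Jensen's inequality now give

$$S_\gamma\lesssim n_0\sum_{k=1}^{2\ell}F(u_k)\le n_0\sum_{k=1}^{2\ell}F(v_k)\le2C_2n_0\sum_{k=1}^{\ell}F(\lambda^2k^{-\beta}).$$

This is (5) for oscillators.

For fermions we must replace $F$ by $\phi$. Let $k_0=\lambda^{2/\beta}$. If $k_0\ge\ell$, every term in (5) equals one, and the bound $S_\gamma\le m|A|\log2$ suffices. Suppose that $k_0<\ell$. For $k\ge k_0$ we use $F\le2\phi$ on $[0,1]$. If there are $n\ge1$ indices $k<k_0$, then $k_0\le2n$ and

$$\sum_{k<k_0}F\{(k_0/k)^\beta\}\le\sum_{k=1}^n\{2+\beta\log(2n/k)\}\lesssim n=\sum_{k<k_0}\phi(\lambda^2k^{-\beta}).$$

**Lower bound.** Let $B$ be the mirror image of $A_L$ under $x_1\mapsto1-x_1$, with one mode per site. Let $R\le\ell$ be a power of two, including $R=1$. Since $2R-1\le L$, the layer $\{x\in A_L:R\le x_1<2R\}$ contains at least $\{L/(2R)\}^{d-1}$ disjoint cubes of side $R$. Layers with different $R$ are disjoint.

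The distance between a site of such a cube and a site of its mirror image is at most $(d+3)R$. Couple the two cubes by $\lambda\Delta_*\{(d+3)R\}^{-\alpha}$ times a Hadamard matrix of order $R^d$, which exists because $R^d$ is a power of two. This coupling satisfies (4). It equals $g^{(R)}\Delta_*$ times an orthogonal matrix, where

$$g^{(R)}=(d+3)^{-\alpha}\lambda R^{-\beta/2}\le\lambda.$$

For fermions, set the diagonal of $K$ to $\Delta$ on $A_L$ and $-\Delta$ on $B$. For oscillators, set the diagonal of $V$ to $\Delta^2(1+g^{(R)})$ on both cubes, and to $\Delta^2$ on unused sites. All other entries are zero.

An orthogonal change of modes inside $B$ turns each pair of cubes into $R^d$ copies of (S8) or (S7). Hence the gap is at least $\Delta$, $\|M\|\le(1+2\lambda)\Delta_*$, and

$$S_\gamma\gtrsim L^{d-1}\sum_{R\le\ell}R\,\psi(\lambda^2R^{-\beta})\ge L^{d-1}\sum_{k=1}^{\ell}\psi(\lambda^2k^{-\beta}).\qquad∎$$

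### S2.4. Proof of Corollary 1

Let $\alpha>d/2$. As $k\to\infty$, the term $\psi(\lambda^2k^{-\beta})$ has order $k^{-\gamma\beta}$ for $\gamma<1$, order $k^{-\beta}\log k$ for $\gamma=1$, and order $k^{-\beta}$ for $\gamma>1$. The series converges exactly when $\beta\min(\gamma,1)>1$, that is, when $\alpha>\alpha_\gamma$. Theorem 3 proves (1) in this range. The families (4) grow as $\alpha$ decreases, so the area law also fails for $\alpha\le d/2$.

Part (2) follows by summing $k^{-\beta}\log(ek)$ over $k\le\ell\asymp L$.

For (3), Theorem 3 shows that the supremum has the order of $\sum_{k\ge1}\psi\{(k_0/k)^\beta\}$, where $k_0=\lambda^{2/\beta}\ge1$. This sum is at least $\lfloor k_0\rfloor$. It is at most $k_0\int_0^\infty\psi(z^{-\beta})\,dz$, and the integral is finite for $\alpha>\alpha_\gamma$. ∎

## S3. Proof of Theorems in Section 4

### S3.1. Proof of Theorem 4

**Construction.** Here $\gamma=1$ and $0<\beta\le1$. The Rudin–Shapiro signs $\varepsilon_n\in\{-1,1\}$ satisfy

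$$\Big|\sum_{0\le n<R}\varepsilon_ne^{\mathrm in\theta}\Big|\le(2R)^{1/2}$$

for all real $\theta$ and every power of two $R$ (Rudin, 1959). Define

$$w_R(v)=(2dR)^{-\alpha}\prod_{i=1}^d\varepsilon_{v_i-R}\qquad(v\in\{R,\ldots,2R-1\}^d),$$

and $w_R(v)=0$ elsewhere. Convolution by $w_R$ is an operator $U_R$ on $\ell^2(\mathbb Z^d)$ with $\|U_R\|\le R^{-\beta/2}$. Hence $U=\sum_RU_R$ is bounded. Set

$$K=\begin{pmatrix}I&U\\ U^*&-I\end{pmatrix}.$$

The supports of the $w_R$ and their negatives are pairwise disjoint, so $\|K_{xy}\|\le|x-y|^{-\alpha}$ for $x\ne y$.

Every restriction of $K$ to a finite set of sites has the same block form, so its square is at least $I$. These restrictions are uniformly bounded and converge strongly to $K$. Because of the common gap, their negative spectral projections converge strongly to the projection $P$ of $K$. The limiting entropy is therefore computed from $P$ as in Section 2.1. It satisfies (S5), and Corollary 1 gives the upper bound.

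**Reduction to the coupling.** Convolution operators commute. With $\Omega=(I+U^*U)^{1/2}$, the blocks of $P$ therefore satisfy $P_{22}-P_{11}=\Omega^{-1}$ and $P_{12}=-U\Omega^{-1}/2$. Taking the commutator of $U(P_{22}-P_{11})=-2P_{12}$ with $\Pi$ gives

$$[U,\Pi]=-\left(2[P_{12},\Pi]+U[P_{22}-P_{11},\Pi]\right)\Omega.$$

All these commutators have finite rank. Since $[P,\Pi]=X^*-X$, Lemma S1 and (S5) give

$$\mathcal N([U,\Pi])\lesssim\mathcal N([P,\Pi])=2\mathcal N(X)\lesssim S_1.$$

**Singular values of the coupling.** Let $U'$ be the sum of the $U_R$ with $R<L^{1/2}$, and let $Y=[U-U',\Pi]$. The commutator $[U',\Pi]$ is supported within distance $2dL^{1/2}$ of the boundary, so its rank $n$ is $O(L^{d-1/2})$. Also $\|Y\|^2\lesssim L^{-\beta/2}$.

If $R\le L$, translation by a vector in the support of $w_R$ moves at least $RL^{d-1}$ sites out of $A_L$. Summing over powers of two,

$$\|Y\|_{\mathrm F}^2\gtrsim L^{d-1}\sum_{L^{1/2}\le R\le L}R^{1-\beta}\gtrsim\begin{cases}L^{d-1}\log L,&\beta=1,\\ L^{d-\beta},&\beta<1.\end{cases}$$

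The $n$ largest singular values contribute at most $n\|Y\|^2\lesssim L^{d-(1+\beta)/2}$ to $\|Y\|_{\mathrm F}^2$. This is of smaller order in both cases. Finally, $\sigma_j([U,\Pi])\ge\sigma_{j+n}(Y)$, so for large $L$,

$$\mathcal N([U,\Pi])\ge\log(e/\|Y\|^2)\sum_{j>n}\sigma_j(Y)^2\gtrsim\|Y\|_{\mathrm F}^2\log L.$$

Since $d-\beta=2d-2\alpha$, this is the required lower bound. ∎

### S3.2. Proof of Theorem 5

Constants in this proof may depend on the parameters listed in the theorem. Let $p=\min(\gamma,1/4)$ and $\|Y\|_p^p=\sum_j\sigma_j(Y)^p$. Since $F(g^2)\lesssim g^p$, Theorem 1 gives $S_\gamma\lesssim\|T/\Delta_*\|_p^p$. The right-hand side is subadditive by Rotfel'd's inequality.

We use the standard block partition of fast multipole methods. For each power of two $R$, partition $\mathbb Z^d$ into the cubes $Rz+\{0,\ldots,R-1\}^d$, $z\in\mathbb Z^d$. Call two cubes neighbors if their indices $z$ differ by at most one in every coordinate.

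There are $O(L^{d-1})$ pairs $(x,y)\in A\times B$ with $\|x-y\|_\infty=1$, and they contribute $O(L^{d-1})$. Every other pair belongs to a unique block $\mathcal Q\times\mathcal Q'$, where $\mathcal Q$ and $\mathcal Q'$ have equal side $R$, are not neighbors, and have neighboring parents. Distances within such a block lie between $R$ and $4dR$. Hence only scales $R\le\kappa L$ occur, and $O\{(L/R)^{d-1}\}$ blocks of scale $R$ meet $A\times B$.

Fix a block and an integer $q>d/p$. Divide the convex hull of $\mathcal Q$ into $n^d$ equal subcubes. On each one, replace $\mathcal K$ by its Taylor polynomial in $x$ of degree less than $q$. The resulting matrix has rank $O(n^d)$ and entrywise error $O(n^{-q})$, so its error in operator norm is $O(R^dn^{-q})$. The block itself has norm $O(R^d)$. Its $j$th singular value is therefore $O(R^dj^{-q/d})$, and restricting to $A\times B$ does not increase singular values.

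Each block thus contributes $O(R^{pd})$ to $\|T/\Delta_*\|_p^p$. Since $pd\le d/4<d-1$,

$$S_\gamma\lesssim L^{d-1}\sum_RR^{pd-(d-1)}\lesssim L^{d-1}.\qquad∎$$

## S4. Discussion on Coupling Spectra and Decay of Correlations

Our approach differs from arguments based on decay of correlations in three respects.

First, entrywise decay passes from a bounded gapped matrix to its spectral projections when $\alpha>d$ (Jaffard, 1990; Gong et al., 2023). In one dimension $d=(d+1)/2$, so the sufficiency of $\alpha>1$ for bounded fermionic Hamiltonians can also be obtained along that route. For $d\ge2$ it does not reach the range $(d+1)/2<\alpha\le d$, where the norm of $M$ may grow with the system size.

Second, Frobenius norm perturbation bounds control $\sum_j\nu_j(1-\nu_j)$. This suffices for $\gamma>1$ at a fixed gap, but it loses a factor logarithmic in the size of the region for $\gamma=1$, and a power for $\gamma<1$. Lemmas S2 and S4 avoid these losses by controlling the whole list of singular values.

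Third, a bound that is a power of $\|T\|/\Delta_*$ overstates the effect of strong channels. The logarithmic growth of $F_\gamma$ is what gives the optimal gap exponent in Corollary 1(3) and the absence of a threshold in Theorem 5.
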